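\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of the Koch--Liao theorem]
{A short proof of the Koch--Liao theorem on conserved energies
for the Gross--Pitaevskii equation}
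\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koch and Liao showed that the Gross--Pitaevskii equation on the line has
analytic conserved energies of every Sobolev order, and deduced its global
well-posedness in their spaces $X^s$. We give a short proof that treats all
$s\ge0$ at once. The square of the Lax operator is a matrix Schr\"odinger
operator whose potential consists of $|q|^2-1$ and $\partial_xq$. The energies
are fractional integrals of its perturbation determinant, and they are
controlled by one pointwise bound on Fourier symbols.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns complex-valued solutions of the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_tq+\partial_{xx}q=2q(|q|^2-1),\qquad (t,x)\in\R^2,
\end{equation}
whose modulus approaches $1$ at spatial infinity. Global solutions of finite
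Ginzburg--Landau energy go back to Zhidkov \cite{Zh}; see G\'erard \cite{Ge} for
dimensions two and three. B\'ethuel, Gravejat, Saut and Smets \cite{BGSS}
controlled up to four derivatives by combining polynomial conservation laws.
Koch and Liao constructed conserved energies of every order $s>\frac12$ in
\cite{KL}, and extended their result to $s\ge0$ in \cite{KL2}.

We recall their setting. The Fourier transform is unitary, and we write
$\langle\xi\rangle_\tau=(\tau^2+\xi^2)^{1/2}$,
$\|f\|_{H^\sigma_\tau}=\|\langle\xi\rangle_\tau^\sigma\hat f\|_{L^2}$ and
$H^\infty=\bigcap_NH^N$. For $s\ge0$ and $\tau\ge2$ let
\begin{gather*}
\bq=(|q|^2-1,q'),\qquad
X^s=\{q\in H^s_{\loc}(\R):\bq\in H^{s-1}\}/\mathbb S^1,\\
E^s_\tau(q)=\|\bq\|_{H^{s-1}_\tau},\qquad E^s=E^s_2,\qquad
\delta_\tau(q)=\tau^{-1/2}E^0_\tau(q),\\
d^s(p,q)^2=\int_\R\inf_{|\lambda|=1}
\|\sech(\cdot-y)(\lambda p-q)\|_{H^s}^2\,dy .
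\end{gather*}
The circle $\mathbb S^1$ acts by multiplication, and $d^s$ is the metric of
$X^s$. A class and its representative are usually denoted by the same letter.

\begin{defi}[Solutions]\label{def:sol}
Let $I\ni0$ be an interval. A curve in $C(I;X^s)$ is a solution if it has
representatives $q(t)$ with three properties: $q$ solves \eqref{GP} as a
distribution; $t\mapsto q(t)-q(0)$ is weakly continuous in $L^2$; and
$q-r\in L^4_{\loc}(I;L^4(\R))$ for some mollification $r$ of $q(0)$.
\end{defi}

The analytic structure of $X^s$ is given in \cite{KL} by charts of the form
\begin{equation}\label{chart}
(a,b)\mapsto e^{i\theta_a}(q+b),\qquad q\in X^s .
\end{equation}
Here $b$ ranges over a closed real subspace of $H^s$. The phase $\theta_a$
interpolates a real sequence $a$ with square summable increments by means of a
smooth partition of unity. All we need is that $a\mapsto\theta_a'$ is linear and
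bounded into every $H^N$.

\begin{defi}[Analytic functionals]\label{def:an}
A functional on $X^s$ is analytic if its composition with every map
\eqref{chart} is real analytic.
\end{defi}

The main statement of \cite{KL} involves one more norm. The space $U^2$ is the
atomic space whose atoms are the step functions
$\sum_j\phi_j1_{[t_j,t_{j+1})}$ with $-\infty<t_1<\dots<t_n=\infty$ and
$\sum_j|\phi_j|^2=1$. One sets $\|u'\|_{DU^2}=\|u\|_{U^2}$ and
\[
\|f\|_{l^2_\tau DU^2}^2=\sum_{k\in\Z}\|\chi(\tau\cdot-k)f\|_{DU^2}^2,
\]
where $\chi\in C_c^\infty(-1,1)$ and $\sum_k\chi(\cdot-k)=1$.

We prove the following two theorems. They contain the main results
\cite[Theorems 1.2 and 1.3]{KL}, as well as their extension in \cite{KL2}.

\begin{thm}\label{thm:gwp}
Let $s\ge0$. Each $q_0\in X^s$ is the initial value of a solution
$q\in C(\R;X^s)$, which is unique on every time interval. For each $t>0$ the map
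$q_0\mapsto q$ is continuous from $X^s$ to $C([-t,t];X^s)$.
\end{thm}

\begin{thm}\label{thm:main}
Let $s\ge0$. Let $c_\tau(q)$ stand for $\delta_\tau(q)$ or, if $s>\frac12$, for
either of $\delta_\tau(q)$ and $\frac1\tau\|\bq\|_{l^2_\tau DU^2}$. There are
$C=C(s)\ge2$ and analytic functionals $\cE^s_\tau:X^s\to[0,\infty)$,
$\tau\ge2$, which are constant along solutions of \eqref{GP} and satisfy
\begin{equation}\label{equiv}
|\cE^s_\tau(q)-E^s_\tau(q)^2|\le C\,c_\tau(q)\,E^s_\tau(q)^2
\qquad\text{whenever } c_\tau(q)<\frac1{2C}.
\end{equation}
Moreover, for each $q_0\in X^s$ there is $\tau_0\ge C$, depending only on $s$ and
$E^s(q_0)$, such that the solution obeys
\begin{equation}\label{apriori}
E^s_{\tau_0}(q(t))\le2E^s_{\tau_0}(q_0),\qquad
c_{\tau_0}(q(t))<\frac1{2C}\qquad\text{for all }t\in\R .
\end{equation}
When $c_\tau=\delta_\tau$, the number $\tau_0$ depends only on $s$ and
$E^0(q_0)$.
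\end{thm}

The proof in \cite{KL} adapts the method of Koch and Tataru \cite{KT} to the
transmission coefficient of the Zakharov--Shabat operator $L$ \cite{ZS}. Since
$q$ does not decay, the spectral problem is first conjugated into one with
decaying coefficients, which are rational functions of $q$, $\bar q$ and their
derivatives. The resulting iterated integrals are organised by a shuffle
algebra, estimated in the spaces $U^2$ and $V^2$, and expanded to an order that
depends on $s$.

We replace this analysis by three observations.
\begin{enumerate}
\item Squaring the Lax operator removes the background:
\begin{equation}\label{square}
\begin{gathered}
L=\begin{pmatrix}i\partial&-iq\\ i\bar q&-i\partial\end{pmatrix},\qquad
L^2-1=-\partial^2+V,\\
V=V(q)=\begin{pmatrix}|q|^2-1&q'\\ \bar q'&|q|^2-1\end{pmatrix}.
\end{gathered}
\end{equation}
The potential is linear in $\bq$, and
$\|V\|_{H^{s-1}_\tau}^2=2E^s_\tau(q)^2$ when matrices carry the Frobenius norm.
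Because $L^2\ge0$, the logarithm of the regularised perturbation determinant is
defined and coercive on all of $X^0$.
\item The Fourier symbols of the fractional integrals of this logarithm are
holomorphic in the order $s$ and satisfy one pointwise bound. Conservation
therefore passes from $0<s<1$ to all $s>0$ by the identity theorem.
\item The resulting series need only converge for large $\tau$. To obtain a
functional on all of $X^s$, we evaluate it at a frequency $T(q)\ge\tau$ which is
itself conserved and analytic.
\end{enumerate}

Several ingredients are borrowed. The identity \eqref{square} is the classical
formula for the square of a Dirac operator. For real $q$ it reduces to the Miura
map \cite{Mi}, which is used in \cite{KL} for the real modified KdV equation.
The use of the regularised determinant, and its comparison with the $H^{-1}$
norm, are due to Killip, Vi\c{s}an and Zhang \cite{KVZ}. Their treatment of KdV
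in $H^\sigma$, $-1\le\sigma<1$, is the closest model for our argument. The
integration over the spectral parameter comes from \cite{KT,KVZ}, and continuing
a fractional integral in its order is M.~Riesz's device \cite{Ri}. The local
theory starts from the ansatz of \cite{KL}. Perturbation determinants for
\eqref{GP} also appear in the work of Wegner \cite{We} on the long-wave limit,
in hydrodynamic variables and for nonvanishing $q$.

\begin{rmk}
No result of \cite{KL,KL2,KT,KVZ} is used below. Besides elementary facts on
Sobolev spaces, we quote only the estimates \eqref{strichartz} and \eqref{moser}
and the basic properties of $\det_2$ listed in Section~\ref{sec:det}. The other
topics of \cite{KL} (the global topology of $X^s$, trace formulae, and the
modified KdV equation) are not treated here.
\end{rmk}

\begin{rmk}
Because of the third step, our functionals differ from those of \cite{KL}. This
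matters at the endpoint $\tau=2$. On the soliton
$\sqrt{1-c^2}\tanh(\sqrt{1-c^2}\,x)+ic$, the trace formula of
\cite[Theorem 5.1]{KL} takes the value
$\int_0^{2\sqrt{1-c^2}}y^2(\tau^2-y^2)^{s-1}dy$. For $\tau=2$ and $s\notin\N$
this has a singularity of type $|c|^{2s}$ at $c=0$. The functionals constructed
here are analytic for $\tau=2$ as well.
\end{rmk}

The paper is arranged in this way.
\begin{itemize}
\item Section~\ref{sec:lwp} contains the local theory (Theorem~\ref{thm:lwp}).
\item Section~\ref{sec:det} shows that the determinant is coercive and conserved
(Theorem~\ref{thm:det}).
\item Section~\ref{sec:en} constructs the energies (Theorem~\ref{thm:en}).
\item Section~\ref{sec:met} identifies the convergent sequences of $X^s$
(Theorem~\ref{thm:met}) and proves analyticity (Theorem~\ref{thm:an}).
\end{itemize}
We close the introduction by deducing Theorems~\ref{thm:gwp} and~\ref{thm:main}
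from these results. Implicit constants may depend on $s$, but never on $\tau$.
The space $DU^2$ enters only through the following standard embeddings.

\begin{lem}\label{lem:DU}
For $s>\frac12$ we have
$\delta_\tau(q)\lesssim\frac1\tau\|\bq\|_{l^2_\tau DU^2}
\lesssim\tau^{-\frac12-s}E^s_\tau(q)$.
\end{lem}

\begin{proof}
The scaling $f\mapsto\tau^{-1}f(\cdot/\tau)$ reduces the claim to
$H^{s-1}\subset l^2_1DU^2\subset H^{-1}$. Since
$\|f\|^2_{H^\sigma}\sim\sum_k\|\chi(\cdot-k)f\|^2_{H^\sigma}$, it suffices to
show
\[
\|f\|_{H^{-1}}\lesssim\|u\|_{L^\infty}\le\|u\|_{U^2}\lesssim\|f\|_{H^{s-1}}
\]
when $f$ is supported in $[-1,1]$ and $u$ is its primitive vanishing on the
left. The first two inequalities are immediate. For the third, note that $u$ is
constant on $[1,\infty)$ and $\|u\|_{H^s(-2,2)}\lesssim\|f\|_{H^{s-1}}$. Let
$u_j$, $j\ge0$, be obtained by averaging $u$ over the dyadic intervals of length
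$2^{-j}$, and let $u_{-1}=0$. Then $u_j-u_{j-1}$ is an atom times
$O(2^{j(1/2-\min(s,1))}\|f\|_{H^{s-1}})$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gwp} and~\ref{thm:main}]
Theorems~\ref{thm:en} and~\ref{thm:an} give nonnegative, conserved, analytic
functionals that satisfy \eqref{equiv} with $c_\tau=\delta_\tau$. By
Lemma~\ref{lem:DU}, \eqref{equiv} holds for both choices of $c_\tau$ once $C$ is
enlarged.

Let $q$ be the maximal solution given by Theorem~\ref{thm:lwp}. Take any
$\tau_0>C$ with $\tau_0^{-1/2}E^0(q_0)<\frac1{6C}$, so that
$\delta_{\tau_0}(q_0)<\frac1{6C}$. Theorem~\ref{thm:det} gives
\[
\delta_{\tau_0}(q(t))\le4\delta_{\tau_0}(q_0)^2+2\delta_{\tau_0}(q_0)
\le3\delta_{\tau_0}(q_0)<\frac1{2C}.
\]
Thus \eqref{equiv} applies throughout the lifespan, and
\[
E^s_{\tau_0}(q(t))^2\le2\cE^s_{\tau_0}(q(t))=2\cE^s_{\tau_0}(q_0)
\le3E^s_{\tau_0}(q_0)^2 .
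\]
In particular $E^s(q(t))$ is bounded. Iterating Theorem~\ref{thm:lwp} with a
fixed time step proves Theorem~\ref{thm:gwp}. Finally, for $s>\frac12$,
Lemma~\ref{lem:DU} yields
\[
\tfrac1{\tau_0}\|\bq(t)\|_{l^2_{\tau_0}DU^2}
\lesssim\tau_0^{-\frac12-s}E^s_{\tau_0}(q_0)\le\tau_0^{-\frac12}E^s(q_0).
\]
So \eqref{apriori} holds for the second choice of $c_\tau$ if $\tau_0$ is large
in terms of $E^s(q_0)\ge E^0(q_0)$.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

Let $\cB$ be the set of smooth functions $r$ with
$\br=(|r|^2-1,r')\in H^\infty$. Such functions are bounded together with all
their derivatives. We call a solution \emph{smooth} if it has the form $r+b(t)$
with $r\in\cB$ and $b\in C^1(I;H^N)$ for all $N$.

\begin{thm}\label{thm:lwp}
Let $s\ge0$. A solution is determined by its initial value. For every $E_*$
there is $t_0>0$ such that each $q_0$ in the open set $\{E^s<E_*\}$ has a
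solution $q\in C([-t_0,t_0];X^s)$, which depends continuously on $q_0$.
Furthermore, there are smooth solutions $q_k$ on $[-t_0,t_0]$ with
$\bq_k(t)\to\bq(t)$ in $H^{s-1}$ for every $t$.
\end{thm}

For representatives of elements of $X^s$, we write $q_k\to q$ if
\begin{equation}\label{conv}
q_k\to q\ \text{ in }L^2_{\loc}\qquad\text{and}\qquad
\bq_k\to\bq\ \text{ in }H^{s-1}.
\end{equation}
Up to the choice of representatives, this is convergence for $d^s$. That is the
content of Theorem~\ref{thm:met}, whose proof uses only Lemma~\ref{lem:dec} and
the two facts preceding it. We write $r_k\to r$ in $\cB$ if $r_k\to r$ locally
uniformly and $\br_k\to\br$ in every $H^N$.

First, suppose that a sequence of functions is bounded in every $W^{N,\infty}$
and converges locally uniformly. Then the associated multiplication operators
converge strongly on every $H^\sigma$, since they are uniformly bounded and
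converge on $C_c^\infty$. Second,
\begin{equation}\label{prod}
\|fg\|_{H^{s-1}}\lesssim\|\langle\xi\rangle_1^s\widehat{fg}\|_{L^\infty}
\lesssim\|f\|_{H^s}\|g\|_{H^s},\qquad s\ge0,
\end{equation}
by the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:dec}
Let $0\le\varphi\in C_c^\infty$ have integral $1$.
\begin{enumerate}
\item If $r\in\cB$ and $b\in H^s$, then $q=r+b\in X^s$.
\item If $q\in X^s$, then $r=\varphi*q\in\cB$ and $b=q-r\in H^s$. The norms
$\|b\|_{H^s}$ and $\|\br\|_{H^N}$ are bounded in terms of $E^s(q)$ and $N$.
\end{enumerate}
Both constructions take convergent sequences to convergent sequences.
\end{lem}

\begin{proof}
Part (1) and its convergence statement follow from the two facts above and
\begin{equation}\label{rho}
|q|^2-1=(|r|^2-1)+2\Re(\bar rb)+|b|^2 .
\end{equation}
In (2), $b$ is the image of $q'$ under a Fourier multiplier of size
$O(\langle\xi\rangle_1^{-1})$, and $r'=\varphi*q'$. So $b\in H^s$ and
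$r'\in H^N$ are bounded linear functions of $q'\in H^{s-1}$. By Jensen's
inequality,
\[
|r|^2\le\varphi*|q|^2=1+\varphi*(|q|^2-1)\lesssim1+E^0(q).
\]
Now \eqref{rho} bounds $|r|^2-1$ in $H^{-1}$, and its derivative
$2\Re(\bar rr')$ is bounded in every $H^N$. If $q_k\to q$, then $r_k\to r$
locally uniformly, and the same formulae give convergence in all these norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
We use two standard estimates \cite[Theorem 2.3 and Lemma A.8]{Tao}. On time
intervals containing $0$ and of length at most $2$,
\begin{equation}\label{strichartz}
\|u\|_{L^\infty_tL^2_x\cap L^4_tL^\infty_x\cap L^4_{t,x}}
\lesssim\|u(0)\|_{L^2}+\|iu_t+u_{xx}\|_{L^1_tL^2_x+L^{4/3}_{t,x}},
\end{equation}
and for $\sigma\ge0$,
\begin{equation}\label{moser}
\|fg\|_{H^\sigma}\lesssim
\|f\|_{H^\sigma}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^\sigma}.
\end{equation}
Split $q_0=r+b_0$ by Lemma~\ref{lem:dec}. For $q=r+b$, equation \eqref{GP}
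becomes
\[
ib_t+b_{xx}=\cN(b):=2(r+b)\bigl(|r|^2-1+2\Re(\bar rb)+|b|^2\bigr)-r''.
\]
Any two mollifications of a solution, taken at any two times, differ by a
function in $L^2$ with derivative in $H^\infty$. Hence neither the mollifier nor
the initial time matters in Definition~\ref{def:sol}, and solutions can be
concatenated.

\smallskip\noindent\textbf{Step 1. Uniqueness.}
Given two solutions, rotate one of them so that the representatives agree at
$t=0$. The corresponding $b_1,b_2$ lie in $S=L^\infty_tL^2_x\cap L^4_{t,x}$
locally in time, and
$|\cN(b_1)-\cN(b_2)|\lesssim_r(1+|b_1|^2+|b_2|^2)|b_1-b_2|$. On $[-t,t]$,
\eqref{strichartz} gives
\[
\|b_1-b_2\|_S\lesssim_r
\bigl(t+\|b_1\|^2_{L^4_{t,x}}+\|b_2\|^2_{L^4_{t,x}}\bigr)\|b_1-b_2\|_S .
\]
So $b_1=b_2$ for small $t$. The set of times at which the solutions agree is
therefore open and closed.

\smallskip\noindent\textbf{Step 2. Existence and continuity.}
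Let $Y=C_tH^s_x\cap L^4_tL^\infty_x$ on $[-t_0,t_0]$, with $t_0\le1$. By
\eqref{moser} and H\"older's inequality in time,
\begin{gather}
\|\cN(b)\|_{H^\sigma}\lesssim_{\sigma,E_*}
(1+\|b\|_{L^\infty}^2)(1+\|b\|_{H^\sigma}),\label{tame}\\
\|\cN(b_1)-\cN(b_2)\|_{L^1_tH^s_x}\lesssim_{E_*}
t_0^{1/2}(1+\|b_1\|_Y+\|b_2\|_Y)^2\|b_1-b_2\|_Y.\notag
\end{gather}
By \eqref{strichartz}, the Duhamel map is a contraction on a ball of $Y$ for
some $t_0=t_0(E_*)$. For fixed $b\in Y$, its value is continuous in
$(r,b_0)\in\cB\times H^s$, by strong convergence of the multiplications and
dominated convergence. The fixed point is thus continuous in $(r,b_0)$ too. By
Lemma~\ref{lem:dec}, $q_k(t_k)\to q(t)$ whenever $q_k(0)\to q(0)$ and
$t_k\to t$. With Theorem~\ref{thm:met}, this gives continuity in time and
continuous dependence in $C([-t_0,t_0];X^s)$.

\smallskip\noindent\textbf{Step 3. Smooth approximation.}
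If $b_0\in H^\infty$, the same construction applies in each $H^N$. Gronwall's
inequality and \eqref{tame} keep $\|b(t)\|_{H^N}$ bounded on $[-t_0,t_0]$, so
the solution is smooth there. For general data, keep $r$ fixed and approximate
$b_0$ in $H^s$ by elements of $H^\infty$.
\end{proof}

\section{The perturbation determinant}\label{sec:det}

For a Hilbert--Schmidt operator $K$ with eigenvalues $a_j$, one sets
$\det_2(1+K)=\prod_j(1+a_j)e^{-a_j}$. This is an entire function on the
Hilbert--Schmidt class, invariant under similarity. Where $1+K$ is invertible,
\begin{equation}\label{ddet}
d\log{\det}_2(1+K)=-\tr\bigl(K(1+K)^{-1}dK\bigr).
\end{equation}
See \cite[Chapter 9]{Si}. For $q\in X^0$ and $V$ as in \eqref{square}, let
\[
R=\Bigl(\frac{\tau^2}4-\partial^2\Bigr)^{-1},\qquad K=RV,\qquad
\alpha_\tau(q)=-\log{\det}_2(1+K),
\]
where $K$ acts on $H^1_{\tau/2}(\R;\C^2)$. A constant phase in $q$ conjugates
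$V$ by a constant unitary matrix. So neither $\alpha_\tau$ nor any trace below
depends on the representative.

\begin{thm}\label{thm:det}
Let $\tau>2$. Then $\alpha_\tau$ is finite and nonnegative on $X^0$, is a
continuous function of $\bq\in H^{-1}$, and is constant along solutions. It
satisfies
\begin{equation}\label{coercive}
\delta_\tau\le\alpha_\tau+\sqrt{\alpha_\tau}\quad\text{on }X^0,\qquad\qquad
\alpha_\tau\le4\delta_\tau^2\quad\text{if }\delta_\tau\le\tfrac14 .
\end{equation}
\end{thm}

For the proof we write
\[
\rho=|q|^2-1,\qquad J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
Q=\begin{pmatrix}0&-iq\\i\bar q&0\end{pmatrix}.
\]
Then $J^2=-1$, $JQ=-QJ$ and $Q^2=1+\rho$, while $L=J\partial+Q$ and
$V=\rho+JQ'$.

\subsection{Coercivity}
The operator $K$ is unitarily equivalent to the self-adjoint operator
$R^{1/2}VR^{1/2}$ on $L^2$. From
\begin{equation}\label{poisson}
\int_\R\frac{dk}{(\kappa^2+k^2)(\kappa^2+(k+\xi)^2)}
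=\frac{2\pi}{\kappa(4\kappa^2+\xi^2)},\qquad\kappa>0,
\end{equation}
we obtain, for any matrix function $W\in H^{-1}$,
\begin{equation}\label{HS}
\|R^{1/2}WR^{1/2}\|_{\HS}^2=\frac2\tau\|W\|_{H^{-1}_\tau}^2 .
\end{equation}
In particular $\|K\|_{\HS}=2\delta_\tau$. For $u\in C_c^\infty$, expanding
$\|Ju'+Qu\|_{L^2}^2$ gives
\[
\langle(1+K)u,u\rangle_{H^1_{\tau/2}}
=\|Lu\|_{L^2}^2+\bigl(\tfrac{\tau^2}4-1\bigr)\|u\|_{L^2}^2
\ge\bigl(\tfrac{\tau^2}4-1\bigr)\|u\|_{L^2}^2 .
\]
The resulting inequality extends to $H^1$ by density, so every eigenvalue of $K$
exceeds $-1$. Hence $\alpha_\tau$ is finite and continuous, and
\[
\alpha_\tau=\sum_j\int_0^{a_j}\frac{y\,dy}{1+y}
\ge\sum_j\frac{a_j^2}{2(1+|a_j|)}\ge\frac{2\delta_\tau^2}{1+2\delta_\tau}.
\]
Solving for $\delta_\tau$ gives the first bound in \eqref{coercive}. If
$\delta_\tau\le\frac14$, then $|a_j|\le\frac12$, so
$\alpha_\tau\le\sum_ja_j^2=4\delta_\tau^2$.

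\subsection{Conservation}
By continuity and Theorem~\ref{thm:lwp}, we may assume that the solution is
smooth. Let $P=J(2\partial^2-\rho)+Q\partial+\partial Q$. Adding
\begin{align*}
[J(2\partial^2-\rho),L]&=4JQ\partial^2+4JQ'\partial+2JQ''-\rho'-2\rho JQ,\\
[Q\partial+\partial Q,L]&=-4JQ\partial^2-4JQ'\partial-JQ''+\rho'
\end{align*}
gives the Lax equation $[P,L]=J(Q''-2\rho Q)=L_t$. Hence
$V_t=[P,L^2]=B+[P,V]$, where $B=[\partial^2,P]$. The operator $B$ has order two
and coefficients in $H^\infty$. Its kernel in Fourier variables is
\begin{equation}\label{B}
B(\xi,\eta)=(2\pi)^{-1/2}\bigl((\xi^2-\eta^2)\hat\rho(\xi-\eta)J
-(\xi+\eta)^2\widehat{Q'}(\xi-\eta)\bigr).
\end{equation}
Since $[P,R]=-RBR$, we find
\begin{equation}\label{Kt}
K_t=[P,K]+RB(1+K).
\end{equation}

To justify cycling traces, let $\fH^m$ be the class of operators that are
Hilbert--Schmidt from $H^\sigma$ to $H^{\sigma+m}$ for every $\sigma$. If
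$X\in\fH^m$ and $Y\in\fH^{-m}$, then $XY$ and $YX$ are of trace class on $H^1$,
and in terms of Fourier kernels
\begin{equation}\label{cyc}
\tr(XY)=\iint\tr\bigl(X(\xi,\eta)Y(\eta,\xi)\bigr)\,d\xi\,d\eta=\tr(YX).
\end{equation}
Multiplication by a function in $H^\infty$ belongs to $\fH^{-1}$, because
$\langle\xi\rangle_1^{\sigma-1}\langle\eta\rangle_1^{-\sigma}
\lesssim_\sigma\langle\xi\rangle_1^{-1}\langle\xi-\eta\rangle_1^{|\sigma|}$.
Thus $K,RBR\in\fH^1$ and $V,RB\in\fH^{-1}$. Any null vector of $1+K$ in
$H^\sigma$ would lie in $H^1$, so $1+K$ is invertible on every $H^\sigma$ by the
Fredholm alternative. Therefore $Z=K(1+K)^{-1}\in\fH^1$ and $ZP\in\fH^{-1}$.

As $Z$ commutes with $K$, \eqref{ddet}, \eqref{Kt} and \eqref{cyc} give
\[
\frac{d\alpha_\tau}{dt}=\tr\bigl((ZP)K-K(ZP)\bigr)+\tr\bigl(RB(1+K)Z\bigr)
=\tr(RBR\,V).
\]
Insert \eqref{B} and use the pointwise identities $\tr(JV)=\tr Q'=0$:
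\[
\frac{d\alpha_\tau}{dt}=-\frac1{2\pi}\iint
\frac{(\xi+\eta)^2\,
\tr\bigl(\widehat{Q'}(\xi-\eta)\,J\,\widehat{Q'}(\eta-\xi)\bigr)}
{(\tau^2/4+\xi^2)(\tau^2/4+\eta^2)}\,d\xi\,d\eta .
\]
Since $J$ anticommutes with $\widehat{Q'}$, the integrand changes sign when
$\xi$ and $\eta$ are exchanged. The integral vanishes, and
Theorem~\ref{thm:det} is proved. \qed

\section{The energies}\label{sec:en}

\begin{thm}\label{thm:en}
For $s\ge0$ and $\tau\ge2$, formula \eqref{defE} below defines a functional
$\cE^s_\tau:X^s\to[0,\infty)$ that is constant along solutions and satisfies
\[
|\cE^s_\tau(q)-E^s_\tau(q)^2|\lesssim\delta_\tau(q)\,E^s_\tau(q)^2
\qquad\text{if }\delta_\tau(q)\le\tfrac14 .
\]
\end{thm}

\subsection{The symbols}
Let $n\ge2$. For a vector $\eta$ with $n-1$ components we always put
$\eta_0=\eta_n=0$ and $\xi_j=\eta_{j-1}-\eta_j$, so that $\sum_{j=1}^n\xi_j=0$.
For scalar or matrix functions $W_j$, let
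\[
\Lambda[m](W_1,\dots,W_n)=(2\pi)^{-n/2}\int_{\R^{n-1}}m(\eta)
\tr\bigl(\hat W_1(\xi_1)\cdots\hat W_n(\xi_n)\bigr)\,d\eta .
\]
Writing $\tr K^n$ in Fourier variables $k+\eta_1,\dots,k+\eta_n$ gives
$\frac\tau2\tr K^n=\Lambda[m_n^0(\tau^2,\cdot)](V,\dots,V)$, where
\[
m^0_n(\mu,\eta)=\frac{\sqrt\mu}2\int_\R\prod_{j=1}^n
\frac1{\mu/4+(k+\eta_j)^2}\,dk .
\]
For $0<\Re s<1$ we define
\begin{equation}\label{ms}
m^s_n(\mu,\eta)=\frac{\sin\pi s}\pi\int_0^\infty u^{s-1}m^0_n(\mu+u,\eta)\,du .
\end{equation}
By \eqref{poisson} and Euler's beta integral,
\begin{equation}\label{m2}
m_2^s(\mu,\eta)=2\pi(\mu+\eta^2)^{s-1}.
\end{equation}
Given $\tau\ge2$, we compare all these symbols with the weights
\[
w_n(\eta)=\sum_{l=1}^n\ \prod_{1\le j\le n,\ j\ne l}
\langle\eta_j-\eta_l\rangle_\tau^{-2},\qquad
\ell(\eta)=\tau+\max_j|\eta_j|,\qquad\eta\in\R^{n-1}.
\]
Note that $w_n\ge\ell^{2-2n}$. Below, $C_s$ denotes constants that depend only
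on $s$ and are locally bounded on $\{\Re s>0\}$. Complex values of $\mu$ and the
shift $z$ in the next lemma are included for the sake of analyticity.

\begin{lem}\label{lem:symbol}
Let $\tau\ge2$, $|\mu-\tau^2|<\tau^2/2$, $\eta\in\R^{n-1}$, and let
$z\in\C^{n-1}$ satisfy $|z_j|<\frac12$. Then $m^s_n(\mu,\eta+z)$ extends to
$\Re s>0$ as a holomorphic function of $(s,\mu,z)$. For $\Re s>0$, and also for
$s=0$,
\[
|m^s_n(\mu,\eta+z)|\le C_s16^n\,\ell(\eta)^{2\Re s}\,w_n(\eta).
\]
\end{lem}

\begin{proof}
Put $\zeta=\eta+z$, $h(u)=m_n^0(\mu+u,\zeta)$, $\Gamma=\pi16^nw_n(\eta)$ and
$A=32\ell^2$. We will use twice that
\begin{equation}\label{re}
\Re(x+\omega)^2\ge\tfrac12x^2-|\omega|^2\qquad(x\in\R,\ \omega\in\C).
\end{equation}

\smallskip\noindent\textbf{Step 1. The positive axis.}
Let $u\ge0$ and $t=(\tau^2+u)^{1/2}$. By \eqref{re},
\[
\Re\bigl(\tfrac14(\mu+u)+(k+\zeta_j)^2\bigr)
\ge\tfrac1{16}\bigl(t^2+4(k+\eta_j)^2\bigr).
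\]
Split the $k$-integral according to the index $l$ for which $|k+\eta_l|$ is
smallest. On the $l$-th piece $2|k+\eta_j|\ge|\eta_j-\eta_l|$ for all $j$, so
\begin{equation}\label{h1}
|h(u)|\le16^nw_n(\eta)\int_\R\frac{t\,dk}{t^2+4k^2}\le\Gamma
\qquad(u\ge0).
\end{equation}

\smallskip\noindent\textbf{Step 2. A neighbourhood of infinity.}
For real $\nu>16\ell^2$, rescaling $k$ gives
\[
m_n^0(\nu,\zeta)=\Bigl(\frac4\nu\Bigr)^{n-1}\int_\R\prod_{j=1}^n
\frac1{1+(k+2\zeta_j/\sqrt\nu)^2}\,dk .
\]
For complex $\nu$ with $|\nu|>16\ell^2$ we have $|2\zeta_j/\sqrt\nu|<\frac12$.
By \eqref{re}, each denominator then has real part at least $\frac12(1+k^2)$.
The substitution $k\mapsto-k$ shows that the choice of $\sqrt\nu$ is irrelevant.
So the right side is holomorphic for $|\nu|>16\ell^2$, and is bounded by
$\pi2^n(4/|\nu|)^{n-1}$. If $|u|\ge A$, then $|\mu+u|>|u|/2\ge16\ell^2$. Hence
$h$ continues holomorphically from $[A,\infty)$ to $\{|u|\ge A\}$, and
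$w_n\ge\ell^{2-2n}$ gives
\begin{equation}\label{h2}
|h(u)|\le\Gamma A/|u|\qquad(|u|\ge A).
\end{equation}

\smallskip\noindent\textbf{Step 3. Continuation in $s$.}
By \eqref{h2}, $h(u)=\sum_{l\ge1}h_lu^{-l}$ for $|u|>A$, with coefficients that
are holomorphic in $(\mu,z)$ and satisfy $|h_l|\le\Gamma A^l$. For $0<\Re s<1$
we get
\[
m_n^s(\mu,\zeta)=\frac{\sin\pi s}\pi\int_0^{2A}u^{s-1}h(u)\,du
+\sum_{l\ge1}\frac{\sin\pi s}{\pi(l-s)}\,h_l\,(2A)^{s-l}.
\]
The quotient $\sin(\pi s)/(\pi(l-s))$ is entire and bounded by $e^{\pi|\Im s|}$.
Together with \eqref{h1}, this shows that the right side is holomorphic for
$\Re s>0$ and bounded by $C_s\Gamma A^{\Re s}$.
\end{proof}

By uniqueness of analytic continuation, $m_n^s$ does not depend on $\tau$, and
\eqref{m2} persists.

\subsection{The multilinear estimate}

\begin{lem}\label{lem:multi}
Let $s\ge0$ and $|m|\le\ell^{2s}w_n$. Then, with an absolute constant $C_1$,
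\begin{multline*}
|\Lambda[m](W_1,\dots,W_n)|\\
\le C_sC_1^n\sum_{k<l}\|W_k\|_{H^{s-1}_\tau}\|W_l\|_{H^{s-1}_\tau}
\prod_{j\ne k,l}\tau^{-1/2}\|W_j\|_{H^{-1}_\tau},
\end{multline*}
and the integral converges absolutely.
\end{lem}

\begin{proof}
Since $\sum_j\xi_j=0$, the sum $\sum_j|\xi_j|$ is at most $2(n-1)$ times its
second largest term. Hence
\[
\ell^{2s}\le(2n)^{2s}\sum_{k<l}
\langle\xi_k\rangle_\tau^s\langle\xi_l\rangle_\tau^s .
\]
We absorb the two weights into $\hat W_k$ and $\hat W_l$ and use
$(2n)^{2s}\le C_s2^n$. It remains to estimate
$\int w_n\prod_j|\hat W_j(\xi_j)|\,d\eta$. The $n$ terms of $w_n$ are obtained
from each other by cyclic permutations of the $\xi_j$, so it suffices to treat
the last one:
\[
\int|\hat W_1(-\eta_1)|\,\langle\eta_1\rangle_\tau^{-2}\,
|\hat W_2(\eta_1-\eta_2)|\cdots\langle\eta_{n-1}\rangle_\tau^{-2}\,
|\hat W_n(\eta_{n-1})|\,d\eta .
\]
This equals $\langle f,A_2\cdots A_{n-1}g\rangle_{L^2}$, where
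$\|f\|_{L^2}=\|W_1\|_{H^{-1}_\tau}$, $\|g\|_{L^2}=\|W_n\|_{H^{-1}_\tau}$, and
$A_j$ has the kernel
$\langle x\rangle_\tau^{-1}|\hat W_j(x-y)|\langle y\rangle_\tau^{-1}$. By
\eqref{poisson},
$\|A_j\|_{\HS}^2\le2\pi\tau^{-1}\|W_j\|^2_{H^{-1}_\tau}$.
\end{proof}

We now introduce the series
\begin{equation}\label{defF}
F^s(\mu,W)=\sum_{n\ge2}\frac{(-1)^n}n\,\Lambda[m^s_n(\mu,\cdot)](W,\dots,W).
\end{equation}
By Lemmas~\ref{lem:symbol} and~\ref{lem:multi}, if $|\mu-\tau^2|<\tau^2/2$, the
$n$-linear form in it is bounded by
\begin{equation}\label{term}
C_sC_0^n\bigl(\tau^{-1/2}\|W\|_{H^{-1}_\tau}\bigr)^{n-2}
\|W\|^2_{H^{\Re s-1}_\tau},
\end{equation}
where $C_0\ge1$ is absolute. Put $\varepsilon_0=1/(16C_0)$. The series converges
locally uniformly for such $\mu$ and for $W\in H^{\Re s-1}$ with
$\tau^{-1/2}\|W\|_{H^{-1}_\tau}<2\varepsilon_0$. For $s\ge0$, $\mu=\tau^2$ and
$W=V(q)$, its first term is $\frac12\|V\|^2_{H^{s-1}_\tau}=E^s_\tau(q)^2$, by
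\eqref{m2}. Therefore
\begin{equation}\label{Fest}
|F^s(\tau^2,V)-E^s_\tau(q)^2|\le C_s\,\delta_\tau(q)\,E^s_\tau(q)^2
\qquad\text{if }\delta_\tau(q)\le\varepsilon_0 .
\end{equation}
The power series of $a-\log(1+a)$ gives in addition
\begin{equation}\label{F0}
F^0(\tau^2,V)=\tfrac\tau2\,\alpha_\tau(q)
\qquad\text{if }\tau>2\text{ and }\delta_\tau(q)\le\varepsilon_0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:en}}
Let $C_s$ be the constant in \eqref{Fest}, and fix $M\ge1$ with
$5M^{-1/2}\le\min(\varepsilon_0,1/(2C_s))$. For any $q\in X^s$ define
\begin{equation}\label{defE}
T=T(q)=\tau\bigl(1+M\alpha_{2\tau}(q)\bigr)^2,\qquad
\cE^s_\tau(q)=F^s\bigl(T^2,V(q)\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 1. Convergence and equivalence.}
We have $\delta_T\le(\tau/T)^{1/2}\delta_\tau$ and
$\delta_{2\tau}\le\delta_\tau\le3\delta_{2\tau}$. So \eqref{coercive} gives, for
every $q$,
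\begin{equation}\label{small}
\delta_T(q)\le\frac{3(\alpha_{2\tau}+\sqrt{\alpha_{2\tau}})}{1+M\alpha_{2\tau}}
\le\frac5{\sqrt M}\le\varepsilon_0 .
\end{equation}
Thus the series converges, and \eqref{Fest} yields
\[
|\cE^s_\tau-(E^s_T)^2|\le C_s\delta_T(E^s_T)^2\le\tfrac12(E^s_T)^2 .
\]
In particular $\cE^s_\tau\ge0$. If $\delta_\tau\le\frac14$, then
\eqref{coercive} gives $1\le T/\tau\le(1+4M\delta_\tau^2)^2$, and so
$|(E^s_T)^2-(E^s_\tau)^2|\lesssim\delta_\tau^2(E^s_\tau)^2$. Since
$\delta_T\le\delta_\tau$, the estimate of the theorem follows.

\smallskip\noindent\textbf{Step 2. Conservation.}
By locally uniform convergence, $\cE^s_\tau$ is a continuous function of
$\bq\in H^{s-1}$. So by Theorem~\ref{thm:lwp} it suffices to consider a smooth
solution. By Theorem~\ref{thm:det}, $T$ is independent of time. If $T=\tau$,
then $V(t)=0$ for all $t$ by \eqref{coercive}, and there is nothing to prove.

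Otherwise $T>2$. By \eqref{small} and \eqref{F0}, $F^0(T^2+u,V(t))$ is
independent of $t$ for every $u\ge0$. This settles $s=0$. For $0<\sigma<1$,
\[
F^\sigma(T^2,V(t))
=\frac{\sin\pi\sigma}\pi\int_0^\infty u^{\sigma-1}F^0(T^2+u,V(t))\,du
\]
is independent of $t$ as well. Here Fubini's theorem applies by \eqref{h1},
\eqref{h2} and Lemma~\ref{lem:multi}. Since $V(t)\in H^\infty$ and $C_0$ is
absolute, \eqref{term} shows that $\sigma\mapsto F^\sigma(T^2,V(t))$ is
holomorphic on $\Re\sigma>0$. By the identity theorem,
$F^s(T^2,V(t))=F^s(T^2,V(0))$. \qed

\section{The metric space}\label{sec:met}

It remains to relate our constructions to the metric and the charts of $X^s$.

\subsection{The metric structure}

\begin{thm}\label{thm:met}
Let $q_k,q\in X^s$, $s\ge0$. Then $d^s(q_k,q)\to0$ if and only if \eqref{conv}
holds for suitable representatives.
\end{thm}

\begin{proof}
Let $\psi_y=\sech(\cdot-y)$ and
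$D_y(p,q)=\inf_{|\lambda|=1}\|\psi_y(\lambda p-q)\|_{H^s}$. Each $D_y$ satisfies
the triangle inequality. For a nonzero Schwartz function $\psi$, Plancherel's
theorem gives
\begin{equation}\label{localise}
\int\|\psi(\cdot-y)f\|_{H^\sigma}^2dy
=\iint\langle\xi+\omega\rangle_1^{2\sigma}|\hat\psi(\omega)\hat f(\xi)|^2
d\omega\,d\xi\sim\|f\|_{H^\sigma}^2 .
\end{equation}
In both directions we use dominated convergence, with majorants that converge in
$L^1(dy)$.

\smallskip\noindent\textbf{Step 1. From \eqref{conv} to the metric.}
Split $q=r+b$ by Lemma~\ref{lem:dec}, and fix an integer $N\ge\max(s,1)$. Choose
$|\lambda|=1$ with $\lambda r(y)=|r(y)|$, so that
$\lambda q-1=\lambda b+\lambda(r-r(y))+|r(y)|-1$. By the Cauchy--Schwarz
inequality and Fubini's theorem,
$\int\psi_y^2|r-r(y)|^2\lesssim\int\psi_y|r'|^2$. Hence
\[
D_y(q,1)^2\lesssim e(y):=\|\psi_yb\|_{H^s}^2
+\sum_{l=1}^N\int\psi_y|r^{(l)}|^2dx+(|r(y)|^2-1)^2 .
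\]
By \eqref{localise}, $e\in L^1$. In particular $d^s(q,1)<\infty$.

Suppose $q_k\to q$. By Lemma~\ref{lem:dec}, the corresponding functions $e_k$
converge to $e$ in $L^1$, and $D_y(q_k,q)\le\|\psi_y(q_k-q)\|_{H^s}\to0$ for each
$y$. As $D_y(q_k,q)^2\lesssim e_k(y)+e(y)$, we get $d^s(q_k,q)\to0$.

\smallskip\noindent\textbf{Step 2. The converse.}
The quotient $\psi_y/\psi_{y'}$ is bounded in each $W^{N,\infty}$, uniformly for
bounded $y-y'$. Averaging over $|y-y'|\le1$ gives
$\sup_yD_y(p,q)\lesssim d^s(p,q)$. If $d^s(q_k,q)\to0$, we can therefore choose
representatives with $\psi_yq_k\to\psi_yq$ in $H^s$ for $y=0$, and hence for all
$y$. In particular $q_k\to q$ in $L^2_{\loc}$.

For $|\lambda|=1$ and $u=\psi_y(\lambda q-1)$ we have
\[
\psi_y^2(|q|^2-1)=|u|^2+2\psi_y\Re u,\qquad
\lambda\psi_y^2q'=\psi_yu'-\psi_y'u .
\]
Apply these identities to $q_k$ and $q$, and use \eqref{prod}. Taking
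$\lambda=1$ shows that $\psi_y^2\bq_k\to\psi_y^2\bq$ in $H^{s-1}$ for each $y$.
Taking the optimal $\lambda$ gives
\[
\|\psi_y^2\bq_k\|_{H^{s-1}}\lesssim\bigl(1+d^s(q_k,1)\bigr)D_y(q_k,1),
\]
and likewise for $q$. By the triangle inequality, $D_y(q_k,1)\to D_y(q,1)$ in
$L^2(dy)$. Hence $\int\|\psi_y^2(\bq_k-\bq)\|_{H^{s-1}}^2dy\to0$, and
\eqref{localise} finishes the proof.
\end{proof}

\subsection{The analytic structure}

\begin{thm}\label{thm:an}
The functionals \eqref{defE} are analytic on $X^s$ for all $s\ge0$ and
$\tau\ge2$.
\end{thm}

\begin{proof}
Since
$e^{i(\theta_0+\theta)}(q+b_0+b)
=e^{i\theta}\bigl(e^{i\theta_0}(q+b_0)+e^{i\theta_0}b\bigr)$,
it suffices to work near the origin of \eqref{chart}, allowing all $b\in H^s$.
So fix $q$, let $p=q+b$, and let $\theta$ be real with
$\phi=\theta'\in H^\infty$. Put $\Pi=\diag(1,0)$, $U=e^{i\theta\Pi}$ and
$N=2s+3$. Then
\[
V(e^{i\theta}p)=UWU^{-1},\qquad
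W=\begin{pmatrix}|p|^2-1&p'+i\phi p\\ \bar p'-i\phi\bar p&|p|^2-1\end{pmatrix}.
\]
By Lemma~\ref{lem:dec} and \eqref{prod}, $W\in H^{s-1}$ is a continuous real
polynomial in $(\phi,b)\in H^N\times H^s$. The phase $\theta$ may be unbounded,
so we have to express the effect of $U$ through $\phi$ alone.

\smallskip\noindent\textbf{Step 1. The frequency $T$.}
Let $R=(\tau^2-\partial^2)^{-1}$, the resolvent that occurs in $\alpha_{2\tau}$.
On $H^1$, the operator $RUWU^{-1}$ is similar to
\[
U^{-1}RU\,W=\bigl(\tau^2-(\partial+i\phi\Pi)^2\bigr)^{-1}W .
\]
The first factor is a bounded operator from $H^{-1}$ to $H^1$, and is analytic
in small $\phi\in H^N$ by a Neumann series. The second is Hilbert--Schmidt from
$H^1$ to $H^{-1}$, by \eqref{HS}. As $\det_2$ is entire, and is positive here,
$T(e^{i\theta}p)$ is analytic in $(\phi,b)$ near $(0,0)$.

\smallskip\noindent\textbf{Step 2. The series.}
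From now on, let $\tau$ denote the fixed number $T(q)$. In view of
\eqref{small}, it is enough to show that $F^s(\mu,UWU^{-1})$ is the restriction
of a holomorphic function of $(\mu,\phi,W)\in\C\times H^N\times H^{s-1}$ on the
set
\begin{gather*}
|\mu-\tau^2|<\tfrac12\tau^2,\qquad
\tau^{-1/2}\|W\|_{H^{-1}_\tau}<2\varepsilon_0,\\
\int(1+|\omega|)^{2s+2}|\hat\phi(\omega)|\,d\omega<\tfrac14 .
\end{gather*}
This set is open by the choice of $N$.

Let $m=m^s_n(\mu,\cdot)$ and $y_j=x_j-x_{j+1}$. Define a distribution on $\R^n$
by
\[
\langle m,f\rangle=(2\pi)^{-n}\int_{\R^{n-1}}m(\eta)
\int_{\R^n}f(x)e^{i\eta\cdot y}\,dx\,d\eta .
\]
Assume first that $W\in C_c^\infty$. Then $\Lambda[m](W,\dots,W)$ is the sum of
$\langle m,f\rangle$ over the $2^n$ products
\[
f(x)=\prod_{j=1}^nW_{\nu_{j-1}\nu_j}(x_j),\qquad
\nu_j\in\{1,2\},\quad\nu_0=\nu_n .
\]
Conjugation by $U$ multiplies the entry $W_{\nu\nu'}$ by
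$e^{i(\nu'-\nu)\theta}$. After summation by parts, it multiplies $f$ by
$e^{i\Phi}$, where
\[
\Phi=\sum_{j=1}^{n-1}\epsilon_j\bigl(\theta(x_j)-\theta(x_{j+1})\bigr)
=\sum_{j=1}^{n-1}\epsilon_jy_j\Theta_j,\qquad
\epsilon_j=\nu_j-\nu_0\in\{0,\pm1\},
\]
and
\begin{equation}\label{Theta}
\Theta_j=\frac1{\sqrt{2\pi}}\int_0^1\!\!\int_\R\hat\phi(\omega)\,
e^{it\omega x_j}e^{i(1-t)\omega x_{j+1}}\,d\omega\,dt .
\end{equation}
The exponential series for $e^{i\Phi}f$ converges in $C_c^\infty(\R^n)$. Since
$(iy)^\beta e^{i\eta\cdot y}=\partial_\eta^\beta e^{i\eta\cdot y}$, integration
by parts gives
\begin{equation}\label{gauge}
\langle m,e^{i\Phi}f\rangle=\sum_{\beta\in\N_0^{n-1}}
\frac{(-\epsilon)^\beta}{\beta!}\,
\langle\partial_\eta^\beta m,\Theta^\beta f\rangle .
\end{equation}

By Cauchy's inequality in $z$, the symbol $\partial_\eta^\beta m/\beta!$ obeys
$2^{|\beta|}$ times the bound of Lemma~\ref{lem:symbol}. By \eqref{Theta}, each
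factor $\Theta_j$ acts as a superposition of modulations of two of the factors
of $f$. Multiplication by $e^{i\omega x}$ has norm at most
$(1+|\omega|)^{s+1}$ on both $H^{-1}_\tau$ and $H^{s-1}_\tau$. So each
$\Theta_j$ contributes a factor of at most $\frac14$ in Lemma~\ref{lem:multi}.

Consequently, the $\beta$-th term of \eqref{gauge} extends to a continuous
polynomial in the complex variables $(\phi,W)$. It is holomorphic in $\mu$, and
is bounded by $2^{-|\beta|}$ times \eqref{term}. For fixed $\theta$, conjugation
by $U$ is bounded on $H^{s-1}$, so \eqref{gauge} extends to all $W\in H^{s-1}$
by density. Summing over $\beta$ and $\nu$ costs at most $4^n$. Since
$4C_0\cdot2\varepsilon_0=\frac12$, the sum over $n$ converges locally uniformly,
and it is the required holomorphic function.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGSS} F.~B\'ethuel, P.~Gravejat, J.-C.~Saut and D.~Smets,
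\emph{On the Korteweg--de Vries long-wave approximation of the Gross--Pitaevskii
equation I}, Int. Math. Res. Not. (2009); arXiv:0810.4417.

\bibitem{Ge} P.~G\'erard,
\emph{The Cauchy problem for the Gross--Pitaevskii equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 765--779.

\bibitem{KVZ} R.~Killip, M.~Vi\c{s}an and X.~Zhang,
\emph{Low regularity conservation laws for integrable PDE},
Geom. Funct. Anal. \textbf{28} (2018), 1062--1090; arXiv:1708.05362.

\bibitem{KL} H.~Koch and X.~Liao,
\emph{Conserved energies for the one dimensional Gross--Pitaevskii equation},
Adv. Math. \textbf{377} (2021); arXiv:1801.08386.

\bibitem{KL2} H.~Koch and X.~Liao,
\emph{Conserved energies for the one dimensional Gross--Pitaevskii equation: low
regularity case}, Adv. Math. \textbf{420} (2023); arXiv:2204.06293.

\bibitem{KT} H.~Koch and D.~Tataru,
\emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one
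dimension}, Duke Math. J. \textbf{167} (2018), 3207--3313.

\bibitem{Mi} R.~M.~Miura,
\emph{Korteweg--de Vries equation and generalizations. I. A remarkable explicit
nonlinear transformation}, J. Math. Phys. \textbf{9} (1968), 1202--1204.

\bibitem{Ri} M.~Riesz,
\emph{L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy},
Acta Math. \textbf{81} (1949), 1--223.

\bibitem{Si} B.~Simon,
\emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Tao} T.~Tao,
\emph{Nonlinear dispersive equations: local and global analysis},
CBMS Regional Conference Series 106, Amer. Math. Soc., 2006.

\bibitem{We} R.~Wegner,
\emph{Long-wave KdV hierarchy approximation of the NLS hierarchy with nonzero
boundary conditions}, arXiv:2606.10687.

\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat,
\emph{Interaction between solitons in a stable medium},
Sov. Phys. JETP \textbf{37} (1973), 823--828.

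\bibitem{Zh} P.~E.~Zhidkov,
\emph{Korteweg--de Vries and nonlinear Schr\"odinger equations: qualitative
theory}, Lecture Notes in Mathematics 1756, Springer, 2001.

\end{thebibliography}

\end{document}
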